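\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\qede}{\hspace*{\fill}$\Diamond$}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\Li}{\operatorname{Li}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\LsD}[3]{\operatorname{Ls}_{#1}^{(#2)}\left(#3\right)}
\newcommand{\LshD}[3]{\operatorname{Lsh}_{#1}^{(#2)}\left(#3\right)}

\title{Generalized Log-sine Integrals from the Binomial Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borwein and Straub evaluated the generalized log-sine integrals in terms of
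Nielsen polylogarithms, using a generating function at $\pi$ and a separate
identity at general arguments. We obtain both results in full, together with
the log-sinh analogue, by integrating the binomial series term by term. The
proofs use no hypergeometric transformations and no integration by parts, and
they assume nothing about polylogarithms beyond their definition.
\end{abstract}

\section{Introduction}

For integers $n>k\ge0$, the generalized \emph{log-sine integrals} are
\begin{equation}\label{eq:ls}
  \LsD{n}{k}{\tau}:=-\int_0^\tau \theta^k
  \log^{n-1-k}\left|2\sin\frac\theta2\right|\id\theta .
\end{equation}
Their classical theory is collected in Lewin's book \cite{lewin}. They occur in
expansions of Feynman diagrams \cite{dk}, in central binomial sums \cite{bbk}
and in Mahler measures \cite{mahler}.

Borwein and Straub \cite{bs} showed that these integrals can always be written
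in terms of Nielsen polylogarithms. Their evaluation rests on two main results:
a generating function at $\pi$ \cite[Theorem 1]{bs}, and an identity for all
$0\le\tau\le2\pi$ \cite[Theorem 3]{bs}. Other real arguments reduce to these by
periodicity. The two results are proved there by different methods. The first
starts from Lewin's evaluation by incomplete Beta functions and transforms it
with two hypergeometric identities. The second combines the differential
equations of multiple polylogarithms, repeated integration by parts and the
duality theorem for multiple zeta values.

We show that both come from one computation: expand a power of
$1-\e^{i\theta}$ by the binomial theorem and integrate the resulting
exponentials. For a positive exponent the series converges uniformly, even at
$\e^{i\theta}=1$, so the integration is immediate. At $\tau=\pi$ the outcome is
the first result, and for general $\tau$ its Taylor coefficients give the
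second. The case of duality that is needed is read off from the same series.

Section \ref{sec:pi} treats the argument $\pi$. Section \ref{sec:other} treats
general arguments, and imaginary ones follow in Section \ref{sec:imag}. Each
theorem is proved under the hypotheses it has in \cite{bs}. The references are
given for attribution only, and no proof depends on them.

The closest earlier work, besides \cite{bs}, is the following. The method of
integration by parts appears for $\tau=\pi/3$ in Borwein, Broadhurst and
Kamnitzer \cite{bbk}, who also integrate a binomial series along an arc to
evaluate one family of Glaisher values. Umezawa \cite{umezawa} treats iterated
log-sine integrals by writing down a primitive and checking it by
differentiation. Orr \cite{orr} integrates the two-sided Fourier expansion of a
power of the sine, which leads to derivatives of shifted central binomial
coefficients. Shalev \cite{shalev} also integrates a series termwise and
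compares coefficients. He expands in powers of $1-\e^{-i\theta}$, which requires
$\tau<\pi/3$ and then analytic continuation in $\tau$, and he obtains
polylogarithms at $1-\e^{-i\tau}$. The ingredients used below are classical as
well. Our contribution is the shorter, common derivation.

\section{Preliminaries}

As in \cite{bs}, we write
\[
  \Li_{a_1,\ldots,a_r}(z):=\sum_{m_1>\cdots>m_r>0}
  \frac{z^{m_1}}{m_1^{a_1}\cdots m_r^{a_r}},
  \qquad \zeta(a_1,\ldots,a_r):=\Li_{a_1,\ldots,a_r}(1),
\]
and $\{1\}^b$ for a string of $b$ ones. The \emph{Nielsen polylogarithms} are
the functions $\Li_{a,\{1\}^b}$. Logarithms and powers take their principal
values.

The \emph{binomial series} is
\begin{equation}\label{eq:binom}
  (1-z)^{-y}=1+\sum_{m\ge1}c_m(y)z^m,\qquad
  c_m(y):=(-1)^m\binom{-y}{m}=\frac ym\prod_{j=1}^{m-1}\left(1+\frac yj\right).
\end{equation}
For $-1<y<1$ we have $0<1+y/j\le\e^{y/j}$, and hence $c_m(y)=O(m^{y-1})$. So
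when $-1<y<0$ the series converges uniformly on $|z|\le1$, and by continuity
\eqref{eq:binom} holds on this closed disc.

We abbreviate
\[
  A(\theta):=\log\left(2\sin\frac\theta2\right),\qquad
  \ell(t):=-\log(1-\e^{-t}).
\]
Since $1-\e^{i\theta}=2\sin(\theta/2)\,\e^{i(\theta-\pi)/2}$, we have
\begin{equation}\label{eq:polar}
  -\ell(-i\theta)=\log(1-\e^{i\theta})=A(\theta)+\frac i2(\theta-\pi)
  \qquad(0<\theta<2\pi).
\end{equation}

One bound justifies every expansion of an exponential under an integral sign.
For $\Re t\ge0$ the number $1-\e^{-t}$ has modulus at most $2$ and nonnegative
real part. Thus, for $|y|<1$ and an absolute constant $C$,
\begin{equation}\label{eq:bound}
  \e^{|y\,\ell(t)|}\le C\,|1-\e^{-t}|^{-|y|}.
\end{equation}
The zeros of $1-\e^{-t}$ are simple, so the right-hand side is integrable along
every segment in $\Re t\ge0$.

\section[Evaluations at pi]{Evaluations at $\pi$}\label{sec:pi}

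We begin with the generating function.

\begin{theorem}[{\cite[Theorem 1]{bs}}]\label{thm:pi}
If $2|\mu|<\lambda<1$, then
\begin{equation}\label{eq:gf}
  -\sum_{n,k\ge0}\LsD{n+k+1}{k}{\pi}\frac{\lambda^n}{n!}\frac{(i\mu)^k}{k!}
  =i\sum_{m\ge0}\binom{\lambda}{m}
  \frac{(-1)^m\e^{i\pi\lambda/2}-\e^{i\pi\mu}}{\mu-\frac\lambda2+m}.
\end{equation}
\end{theorem}

\begin{proof}
Sum the two exponential series on the left under the integral sign, as
\eqref{eq:bound} permits because $|A(\theta)|\le|\ell(-i\theta)|$. Then use
\eqref{eq:polar} and the uniformly convergent series \eqref{eq:binom} with
$y=-\lambda$. This gives
\begin{align*}
  \int_0^\pi\e^{\lambda A(\theta)+i\mu\theta}\id\theta
  &=\e^{i\pi\lambda/2}\int_0^\pi(1-\e^{i\theta})^\lambda\,
    \e^{i(\mu-\lambda/2)\theta}\id\theta\\
  &=\e^{i\pi\lambda/2}\sum_{m\ge0}(-1)^m\binom\lambda m
    \frac{\e^{i\pi(\mu-\lambda/2+m)}-1}{i\left(\mu-\frac\lambda2+m\right)},
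\end{align*}
which is the right-hand side of \eqref{eq:gf}. No denominator vanishes, since
$0<|\mu-\lambda/2|<1$.
\end{proof}

\section{Evaluations at other values}\label{sec:other}

We now repeat this computation with a free endpoint. The series that appears is
\begin{equation}\label{eq:N}
  N(x,y;z):=\sum_{m\ge1}\frac{c_m(y)\,z^m}{m-x}
  =\sum_{k\ge0,\;p\ge1}\Li_{k+2,\{1\}^{p-1}}(z)\,x^ky^p .
\end{equation}
To get the second form, multiply out the product in \eqref{eq:binom} and expand
$1/(m-x)$ as a geometric series. This is valid for $|x|,|y|<1$ and $|z|\le1$,
because the absolute values of all terms add up to $N(|x|,|y|;1)$, which is
finite by the estimate for $c_m$. The series \eqref{eq:N} is the known
generating function of the Nielsen polylogarithms; see \cite{b3l,bbk}, where it
is written in hypergeometric form.

\begin{proposition}\label{prop:main}
Let $\Re w\ge0$, and let $k\ge0$ and $p\ge1$ be integers. Then, integrating
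along the segment from $0$ to $w$,
\begin{equation}\label{eq:main}
  \int_0^w\frac{t^k}{k!}\,\frac{\ell(t)^p}{p!}\id t
  =\zeta(p+1,\{1\}^k)-\sum_{j=0}^k\frac{w^j}{j!}
  \Li_{2+k-j,\{1\}^{p-1}}(\e^{-w}).
\end{equation}
\end{proposition}

\begin{proof}
Let $|x|<1$ and $-1<y<0$. Put $z=\e^{-t}$ in \eqref{eq:binom}, multiply by
$\e^{xt}$ and integrate term by term:
\begin{equation}\label{eq:key}
  \int_0^w\e^{xt}\left(\e^{y\ell(t)}-1\right)\id t
  =\sum_{m\ge1}c_m(y)\,\frac{1-\e^{(x-m)w}}{m-x}
  =N(x,y;1)-\e^{xw}N(x,y;\e^{-w}).
\end{equation}
By \eqref{eq:bound} and \eqref{eq:N}, the outer members are power series in $x$
and $y$ that converge absolutely for $|x|,|y|<1$. They agree for $-1<y<0$, so
they have the same coefficients. Those of $x^ky^p$ give \eqref{eq:main}, with
the constant in the form $\zeta(k+2,\{1\}^{p-1})$.

To identify this constant, take $0<x,y<1$ and write
$1/(m-x)=\int_0^1u^{m-x-1}\id u$. All terms being positive,
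\begin{equation}\label{eq:triangle}
  \frac{N(x,y;1)}{y}=\int_0^1\frac{(1-u)^{-y}-1}{y}\,\frac{\mathrm{d}u}{u^{1+x}}
  =\iint_{u,v<1<u+v}\frac{\mathrm{d}u\id v}{u^{1+x}\,v^{1+y}} .
\end{equation}
This is symmetric in $x$ and $y$. The coefficients of $x^ky^{p-1}$ and
$x^{p-1}y^k$ therefore coincide, that is,
$\zeta(k+2,\{1\}^{p-1})=\zeta(p+1,\{1\}^k)$.
\end{proof}

\begin{remark}
The symmetry of $N(x,y;1)/y$ goes back to Aomoto \cite{aomoto} and Drinfeld
\cite{drinfeld}, and integrals over the triangle in \eqref{eq:triangle} were
used by Sondow and Zlobin \cite{sz} to prove a special case of duality. For the
integral in \eqref{eq:main} and its relation to Nielsen's functions, see also
K\"olbig \cite{koelbig}. The step \eqref{eq:triangle} cannot be avoided by a
different route to the next theorem, in the sense that the theorem at $\tau=0$
is exactly this case of duality. \qede
\end{remark}

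Multinomial coefficients are written as
$\binom{n}{a_1,\ldots,a_r}:=n!/\bigl(a_1!\cdots a_r!\,(n-a_1-\cdots-a_r)!\bigr)$.

\begin{theorem}[{\cite[Theorem 3]{bs}}]\label{thm:tau}
Let $0\le\tau\le2\pi$, and let $n,k\ge0$ be integers with $n-k\ge2$. Then
\begin{multline}\label{eq:tau}
  \zeta(n-k,\{1\}^k)-\sum_{j=0}^k\frac{(-i\tau)^j}{j!}
  \Li_{2+k-j,\{1\}^{n-k-2}}(\e^{i\tau})\\
  =\frac{i^{k+1}(-1)^{n-1}}{(n-1)!}\sum_{r=0}^{n-k-1}\sum_{m=0}^r
  \binom{n-1}{k,m,r-m}\left(\frac i2\right)^r(-\pi)^{r-m}
  \LsD{n-(r-m)}{k+m}{\tau}.
\end{multline}
\end{theorem}

\begin{proof}
Take $p=n-k-1$ and $w=-i\tau$ in \eqref{eq:main}, and substitute $t=-i\theta$.
By \eqref{eq:polar}, the left-hand side of \eqref{eq:tau} equals
\begin{equation}\label{eq:compact}
  \frac{i^{k+1}(-1)^n}{k!\,p!}\int_0^\tau\theta^k
  \left(A(\theta)+\frac i2(\theta-\pi)\right)^p\id\theta .
\end{equation}
As in \cite{bs}, it remains to multiply out:
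\[
  \frac1{p!}\left(A+\frac i2(\theta-\pi)\right)^p
  =\sum_{r=0}^p\sum_{m=0}^r\left(\frac i2\right)^r
  \frac{(-\pi)^{r-m}\,\theta^mA^{p-r}}{m!\,(r-m)!\,(p-r)!}.
\]
By \eqref{eq:ls}, the integral of $\theta^{k+m}A^{p-r}$ over $[0,\tau]$ is
$-\LsD{n-(r-m)}{k+m}{\tau}$, and \eqref{eq:tau} follows.
\end{proof}

\begin{example}
For $n=4$ and $k=1$, the real part of \eqref{eq:compact} is
$\frac12\LsD41\tau+\frac18\int_0^\tau\theta(\theta-\pi)^2\id\theta$. Hence
\[
  \LsD41\tau=2\zeta(3,1)-2\Re\Li_{3,1}(\e^{i\tau})
  -2\tau\Im\Li_{2,1}(\e^{i\tau})
  -\frac{\tau^4}{16}+\frac{\pi\tau^3}{6}-\frac{\pi^2\tau^2}{8},
\]
in agreement with \cite[\S5]{bs}. \qede
\end{example}

\begin{remark}
The proof of Proposition \ref{prop:main} shows that \eqref{eq:key} holds for all
complex $|x|,|y|<1$. Set $w=-i\tau$, $y=-\lambda$ and $x=\lambda/2-\mu$, and add
$\int_0^w\e^{xt}\id t$ to both sides. By \eqref{eq:polar}, for $0\le\tau\le2\pi$,
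$|\lambda|<1$ and $|x|<1$,
\begin{multline*}
  -\sum_{n,k\ge0}\LsD{n+k+1}{k}{\tau}\frac{\lambda^n}{n!}\frac{(i\mu)^k}{k!}\\
  =i\e^{i\pi\lambda/2}\left(\frac{\e^{-i\tau x}-1}{x}+N(x,-\lambda;1)
  -\e^{-i\tau x}N(x,-\lambda;\e^{i\tau})\right),
\end{multline*}
where the quotient is read as $-i\tau$ at $x=0$.

At $\tau=\pi$ this extends \eqref{eq:gf} to a full neighbourhood of
$\lambda=\mu=0$, the point at which it is differentiated in \cite{bs}. For any
$\tau$ in $[0,2\pi]$, comparing coefficients writes $\LsD nk\tau$ directly as a
linear combination, over $\mathbb{Q}(i)[\pi,\tau]$, of $1$ and Nielsen
polylogarithms at $1$ and $\e^{i\tau}$. There is thus no need to solve
\eqref{eq:tau} recursively. An explicit evaluation of this kind is also
contained in \cite[Theorem 1]{umezawa}. \qede
\end{remark}

\subsection{Log-sine integrals at imaginary values}\label{sec:imag}

Real values of $w$ in Proposition \ref{prop:main} give the \emph{log-sinh
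integrals}
\[
  \LshD nkt:=-\int_0^t\theta^k
  \log^{n-1-k}\left|2\sinh\frac\theta2\right|\id\theta .
\]

\begin{theorem}[{\cite[Theorem 4]{bs}}]
Let $t>0$, and let $n,k\ge0$ be integers with $n-k\ge2$. Then
\begin{multline*}
  \zeta(n-k,\{1\}^k)-\sum_{j=0}^k\frac{t^j}{j!}
  \Li_{2+k-j,\{1\}^{n-k-2}}(\e^{-t})\\
  =\frac{(-1)^{n+k}}{(n-1)!}\sum_{r=0}^{n-k-1}\binom{n-1}{k,r}
  \left(-\frac12\right)^r\LshD{n}{k+r}{t}.
\end{multline*}
\end{theorem}

\begin{proof}
Take $p=n-k-1$ and $w=t$ in \eqref{eq:main}. Since
$-\ell(\theta)=\log(2\sinh(\theta/2))-\theta/2$ for $\theta>0$, the integral
there equals
\[
  \frac{(-1)^{p+1}}{k!\,p!}\sum_{r=0}^p\binom pr\left(-\frac12\right)^r
  \LshD{n}{k+r}{t},
\]
which is the stated right-hand side.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aomoto}
K.~Aomoto. Special values of hyperlogarithms and linear difference schemes.
\emph{Illinois J. Math.}, 34:191--216, 1990.

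\bibitem{b3l}
J.~M. Borwein, D.~M. Bradley, D.~J. Broadhurst, and P.~Lison\v{e}k.
Special values of multiple polylogarithms.
\emph{Trans. Amer. Math. Soc.}, 353:907--941, 2001. arXiv:math/9910045.

\bibitem{bbk}
J.~M. Borwein, D.~J. Broadhurst, and J.~Kamnitzer.
Central binomial sums, multiple Clausen values, and zeta values.
\emph{Experiment. Math.}, 10:25--34, 2001. arXiv:hep-th/0004153.

\bibitem{bs}
J.~M. Borwein and A.~Straub. Special values of generalized log-sine integrals.
In \emph{Proceedings of ISSAC 2011}. ACM, 2011. arXiv:1103.4298.

\bibitem{mahler}
J.~M. Borwein and A.~Straub. Log-sine evaluations of Mahler measures.
\emph{J. Aust. Math. Soc.}, 92:15--36, 2012. arXiv:1103.3893.

\bibitem{dk}
A.~I. Davydychev and M.~Yu. Kalmykov. New results for the
$\varepsilon$-expansion of certain one-, two- and three-loop Feynman diagrams.
\emph{Nuclear Phys. B}, 605:266--318, 2001.

\bibitem{drinfeld}
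V.~G. Drinfeld. On quasitriangular quasi-Hopf algebras and a group closely
connected with $\mathrm{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})$.
\emph{Leningrad Math. J.}, 2:829--860, 1991.

\bibitem{koelbig}
K.~S. K\"olbig. Nielsen's generalized polylogarithms.
\emph{SIAM J. Math. Anal.}, 17:1232--1258, 1986.

\bibitem{lewin}
L.~Lewin. \emph{Polylogarithms and Associated Functions}. North-Holland, 1981.

\bibitem{orr}
D.~Orr. Generalized log-sine integrals and Bell polynomials.
arXiv:1705.04723, 2017.

\bibitem{shalev}
N.~Shalev. Closed-form evaluations of log-sine integrals and Ap\'ery-like sums
in terms of polylogarithms. arXiv:2508.05770, 2025.

\bibitem{sz}
J.~Sondow and S.~Zlobin. Integrals over polytopes, multiple zeta values and
polylogarithms, and Euler's constant. arXiv:0705.0732, 2007.

\bibitem{umezawa}
R.~Umezawa. Evaluation of iterated log-sine integrals in terms of multiple
polylogarithms. arXiv:1912.07201, 2019.

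\end{thebibliography}

\end{document}
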